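\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Zero}{\operatorname{Z}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\sr}{\operatorname{sr}}
\newcommand{\bstr}{\underline{\operatorname{str}}}
\newcommand{\abp}{\operatorname{B}_{\mathrm{hom}}}
\newcommand{\babp}{\underline{\operatorname{B}}_{\mathrm{hom}}}

\title{Degree-restricted strength beyond half the number of variables}
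\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gesmundo, Ghosal, Ikenmeyer and Lysikov introduced degree-restricted strength to
bound the layers of homogeneous algebraic branching programs. Their lower bounds
for explicit forms in $N$ variables reach $N/2+1$. For every $\varepsilon>0$ we
construct, in polynomial time, sparse integer forms of a fixed degree $d$ whose
restricted strengths, including the slice rank, are all at least
$(1-\varepsilon)N$. The bound also holds for border complexity. It asymptotically
doubles the size bound given by this method, and the leading constant is optimal
for slice rank.

The proof rests on an addition theorem for the degrees of subvarieties of
hypersurfaces $f_1+\dots+f_\ell=0$, where the $f_j$ use disjoint variables. We
build suitable summands from elliptic curves over finite fields.

We also prove the conjecture of the same authors on the slice rank of Shioda
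polynomials whenever the degree is at least $2N-1$.
\end{abstract}

\section{Introduction}

A homogeneous algebraic branching program (ABP) computing a form $F$ of degree
$d$ can be cut at any of its layers. If layer $k$ has $r$ vertices, the cut gives
an identity
\begin{equation}\label{eq:dec}
F=\sum_{i=1}^r G_iH_i,\qquad \deg G_i=k,\quad \deg H_i=d-k.
\end{equation}
The least $r$ for which such an identity exists is the \emph{$k$-restricted
strength} $\str_k(F)$, introduced by Gesmundo, Ghosal, Ikenmeyer and
Lysikov~\cite{GGIL}. For $k=1$ it is the slice rank $\sr(F)$. The homogeneous ABP
complexity $\abp(F)$ is at least $\sum_k\str_k(F)$. A lower bound on $\str_k(F)$
says more than a bound on a layer, because the forms $G_i$ and $H_i$ may be
arbitrarily hard to compute.

For explicit forms in $N$ variables, these bounds have stayed near $N/2$. The
singular locus argument in Kumar's work~\cite{Kum} gives
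$\str_k(F)\ge\lceil N/2\rceil$ when $F$ defines a smooth hypersurface.
In~\cite{GGIL}, the degrees of subvarieties of the hypersurface are used to beat
the singular locus bound for a singular family, with values up to $(N+1)/2$. The
same paper proves $\sr(F)=N/2+1$ for Shioda polynomials in four and six
variables, and deduces $\abp(F)\ge\frac N2(d-1)+2$. Recently Chen and
Zhao~\cite{CZ} used a divisibility obstruction to show that the determinant of
prime size has strength exactly $\sqrt N$. We know of no explicit family of fixed
degree for which $\str_k(F)\ge(\frac12+c)N$ has been proved, for any $k$ and any
$c>0$.

In this paper we replace the constant $\frac12$ by $1-\varepsilon$. For every
$\varepsilon>0$ we find a degree $d$ and, for all large $N$, a form $F$ of degree
$d$ in $N$ variables such that
\begin{equation}\label{eq:main}
\str_k(F)\ge(1-\varepsilon)N\quad\text{for all }1\le k\le d-1,
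\qquad\text{so}\qquad
\abp(F)\ge(1-\varepsilon)(d-1)N.
\end{equation}
The form has $O(N)$ monomials and integer coefficients of $O(\log N)$ bits, and it
can be written down in deterministic polynomial time; see Theorem~\ref{thm:main}
and Corollary~\ref{cor:main}. The slice rank is always less than $N$, so the
leading constant is optimal for $k=1$. For every $k$ it is the limit of arguments
based on common zeros of the $G_i$, since $N$ forms need not have a common zero in
$\PP^{N-1}$.

We prove~\eqref{eq:main} by showing that every subvariety of the hypersurface
$\Zero(F)$ of dimension at least about $\varepsilon N$ has degree divisible by
$d$. Below the middle dimension, a smooth hypersurface has integral homology
classes of degree one. So such a statement cannot come from the topology of
$\Zero(F)$: it is a failure of the integral Hodge conjecture. Koll\'ar found the
first examples of this kind by projecting a polarized variety onto a
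hypersurface~\cite{Trento}. Van Geemen and Debarre, Hulek and Spandaw applied
this idea to abelian varieties~\cite{Trento,DHS}. Hassett and Tschinkel, and then
Totaro, obtained examples over number fields by reduction to positive
characteristic; see~\cite{Tot}. Paulsen~\cite{Pau} reached divisibility by $d$
itself, using unions of such hypersurfaces and, over $\QQ$, the Chinese remainder
theorem. We use all of these ideas.

Those constructions need a degree at least exponential in $N$. We apply them only
to blocks with a bounded number of variables, and then add many blocks together.
The new ingredients are an addition theorem, which carries divisibility from the
blocks to their sum (Theorem~\ref{thm:sum}), and a supply of blocks that are
independent enough to satisfy its hypothesis (Proposition~\ref{prop:blocks}).

Ju~\cite{Ju} reports that superpolynomial circuit lower bounds for the permanent
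have very recently been claimed in manuscripts from Anthropic and OpenAI, which
we have not examined. If correct, they give far larger bounds on ABP size, in
growing degree, and we claim no record for ABP size among all explicit families.
Our contribution is the bound on restricted strength, which does not follow from
a bound on size. The permanent, for example, has slice rank at most $\sqrt N$.

Section~\ref{sec:shioda} is independent of the main construction. It proves the
conjecture of~\cite{GGIL} on the slice rank of Shioda polynomials for every even
$N\ge4$ and every $d\ge 2N-1$.

\section{Preliminaries}

A \emph{form} is a homogeneous polynomial. Complexity measures are always taken
over $\CC$. Some of the geometry takes place over $\overline{\FF}_q$, where $q$ is
a prime.

\subsection{Subvarieties and their degrees}

Subvarieties are closed, reduced and irreducible, over an algebraically closed
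field. We write $\Zero(F)$ for the projective zero set of a form $F$, and
$\int_W$ for intersection numbers on a projective variety or cycle $W$. From
intersection theory we need only first Chern classes and the projection
formula~\cite[Ch.~2]{Ful}. The Hilbert polynomial of a projective scheme
determines its dimension $a$ and its degree. The degree is an integer combination
of the degrees of the $a$-dimensional components.

\begin{lemma}\label{lem:closed}
Let $\mathcal A$ be the affine space over $\ZZ$ of forms of degree $d$ in $N$
variables, and let $\Phi$ be a polynomial. Let $\Sigma_\Phi\subset\mathcal A$ be
the set of points whose zero scheme contains, after a field extension, a closed
subscheme with Hilbert polynomial $\Phi$. Then $\Sigma_\Phi$ is closed.
\end{lemma}
\begin{proof}
It is the image of the relative Hilbert scheme, with polynomial $\Phi$, of the
universal zero scheme. This Hilbert scheme is proper over
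$\mathcal A$~\cite{Gro}.
\end{proof}

\begin{corollary}\label{cor:reduce}
Let $F$ be an integer form. Suppose that every $a$-dimensional subvariety of
$\Zero(F\bmod q)$ over $\overline{\FF}_q$ has degree divisible by $p$. Then the
same holds for $\Zero(F)$ over $\CC$.
\end{corollary}
\begin{proof}
Let $W\subset\Zero(F)$ be a complex subvariety of dimension $a$, with Hilbert
polynomial $\Phi$. The morphism $\operatorname{Spec}\ZZ\to\mathcal A$ defined by
$F$ sends the generic point, and hence every point, into $\Sigma_\Phi$. Thus
$\Zero(F\bmod q)$ supports a scheme of dimension $a$ and degree $\deg W$.
\end{proof}

\subsection{Elliptic curves over finite fields}

Let $q\ge5$ be prime and let $E$ be an elliptic curve over $\FF_q$ with $q+1-t$
rational points. For a prime $p\ne q$, the Frobenius endomorphism acts on the
\'etale cohomology groups $H^0$, $H^1$, $H^2$ of $E_{\overline{\FF}_q}$, with
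coefficients in $\QQ_p$. The eigenvalues are $1$ on $H^0$, the roots
$\pi,\bar\pi$ of $X^2-tX+q$ on $H^1$, and $q$ on $H^2$. The field $\QQ(\pi)$ is
imaginary quadratic. If $t\neq0$, then $q\nmid t$, so $(\pi)$ and $(\bar\pi)$ are
distinct prime ideals and $\pi/\bar\pi$ is not a root of unity.

\begin{theorem}[Deuring; see {\cite[Thm.~4.1]{Wat}}]\label{thm:deuring}
For every prime $q\ge 5$ and every integer $t$ with $0<|t|<2\sqrt q$, some
elliptic curve over $\FF_q$ has $q+1-t$ rational points.
\end{theorem}

We use cycle classes, Poincar\'e duality and the K\"unneth formula as
in~\cite[Ch.~VI]{Mil}. Over $\overline{\FF}_q$ we fix an isomorphism
$\ZZ_p(1)\cong\ZZ_p$ and omit Tate twists.

\subsection{Branching programs and restricted strength}

A \emph{homogeneous ABP} of degree $d$ is a directed graph with layers
$0,\dots,d$. The first and last layers each consist of one vertex. Every edge
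goes from one layer to the next and carries a linear form. The ABP computes the
sum, over all paths from the first layer to the last, of the product of the edge
labels. Its size is the number of vertices in layers $1,\dots,d-1$, and $\abp(F)$
is the least size needed to compute $F$.

\begin{definition}
The \emph{border $k$-restricted strength} $\bstr_k(F)$ is the least $r$ such that
$F$ lies in the Zariski closure of the set of forms~\eqref{eq:dec}. The border
complexity $\babp(F)$ is defined from $\abp$ in the same way.
\end{definition}

Clearly $\bstr_k\le\str_k$ and $\babp\le\abp$. For a given size there are only
finitely many sequences of layer sizes, so an approximation of $F$ can be taken
with one fixed sequence. Cutting at each layer, as in~\cite[\S3.1]{GGIL}, gives
\begin{equation}\label{eq:layers}
\babp(F)\ge\sum_{k=1}^{d-1}\bstr_k(F).
\end{equation}

\section{Divisibility of degrees and lower bounds on restricted strength}

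\subsection{From subvarieties to restricted strength}

The criterion in~\cite[\S3.2]{GGIL} compares the size of the B\'ezout number
$k^r$ with the degrees of subvarieties, so it weakens as $k$ grows. Divisibility
avoids this loss. The next statement is a border version of the obstruction used
by Chen and Zhao~\cite{CZ}.

\begin{proposition}\label{prop:criterion}
Let $F$ be a complex form of degree $d$ in $N$ variables, let $0\le a\le N-2$, and
let $e$ be squarefree. Suppose that every $a$-dimensional subvariety of $\Zero(F)$
has degree divisible by $e$. Then $\bstr_k(F)\ge N-a$ for all $1\le k<d$ with
$e\nmid k$.
\end{proposition}
\begin{proof}
Put $r=N-1-a$ and suppose that $\bstr_k(F)\le r$. Let $\Phi$ be the Hilbert
polynomial of a complete intersection of $r$ forms of degree $k$. The tuples
$(G_i,H_i)_{i\le r}$ in which the $G_i$ form a regular sequence are dense, and for
each of them $\sum G_iH_i$ lies in $\Sigma_\Phi$. By Lemma~\ref{lem:closed}, so
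does $F$. Hence $\Zero(F)$ supports a scheme of dimension $a$ and degree $k^r$.
It follows that $e\mid k^r$, and therefore $e\mid k$.
\end{proof}

\begin{example}
Let $P_{m,d}=x_0^d+\sum_{i=1}^m x_{2i-1}x_{2i}^{d-1}$. By~\cite[\S3.3]{GGIL},
every $m$-dimensional subvariety of $\Zero(P_{m,d})$ has degree divisible by $d$.
For squarefree $d$, Proposition~\ref{prop:criterion} and~\eqref{eq:layers} give
$\babp(P_{m,d})=\abp(P_{m,d})=(d-1)(m+1)$. The upper bound uses one path for each
monomial.
\end{example}

In this example each layer is still bounded only by $\lceil N/2\rceil$. To go
further we need divisibility in dimension $a$ much smaller than $N/2$.

\subsection{Intersection theory of sums in disjoint variables}

In this subsection the ground field is any algebraically closed field and $p$ is
a prime. Divisibility for $\Zero(f)$ and $\Zero(g)$ separately does not control
$\Zero(f(x)+g(y))$ below the middle dimension. Indeed, $f(x)-f(y)$ vanishes on the
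linear space $x=y$, whatever $f$ is. We therefore impose a condition on products
of the hypersurfaces.

\begin{definition}
Let $f_1,\dots,f_\ell$ be nonzero forms in disjoint sets of variables, and let
$h_j$ be the hyperplane class on $\Zero(f_j)$. The forms are \emph{jointly
$p$-divisible in dimensions} $(a_1,\dots,a_\ell)$ if, for every
$I\subset\{1,\dots,\ell\}$ and every subvariety
$W\subset\prod_{j\in I}\Zero(f_j)$ of dimension $\sum_{j\in I}a_j$,
\[
\int_W\prod_{j\in I}h_j^{a_j}\equiv0\pmod{p^{|I|}}.
\]
\end{definition}

By the projection formula, the congruence then holds for every cycle of that
dimension on any projective scheme with a morphism to
$\prod_{j\in I}\Zero(f_j)$. We use it in this form.

\begin{lemma}\label{lem:merge}
Let $f,g,f_3,\dots,f_\ell$ be forms of degree $d$, where $p^2\nmid d$. Suppose
that they are jointly $p$-divisible in dimensions $(a,b,a_3,\dots,a_\ell)$. Then
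$f+g,f_3,\dots,f_\ell$ are jointly $p$-divisible in dimensions
$(a+b+1,a_3,\dots,a_\ell)$.
\end{lemma}
\begin{proof}
Only products involving $\Zero(f+g)$ need to be checked. Fix
$I\subset\{3,\dots,\ell\}$ and put $R=\prod_{j\in I}\Zero(f_j)$ and
$\rho=\prod_{j\in I}h_j^{a_j}$. Let $x$ and $y$ be the variables of $f$ and $g$,
and let $H$ be the hyperplane class of the projective space $\PP$ with
coordinates $(x,y)$. Given a subvariety $W\subset\Zero(f+g)\times R$ of dimension
$a+b+1+\sum_{j\in I}a_j$, we must show that
\begin{equation}\label{eq:goal}
\int_W H^{a+b+1}\rho\equiv0\pmod{p^{|I|+1}}.
\end{equation}
If $x$ vanishes on $W$, then $W\subset\Zero(g)\times R$, and we apply the
hypothesis to the cycle class $H^{a+1}\cap[W]$. The case where $y$ vanishes on $W$
is symmetric. Assume from now on that neither does.

Blow up $\PP$ along the disjoint linear spaces $\{x=0\}$ and $\{y=0\}$. Let $D_1$
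and $D_2$ be the exceptional divisors, with canonical sections $s_1$ and $s_2$.
On the blow-up we have $x=s_1\hat x$ and $y=s_2\hat y$, where $\hat x$ and
$\hat y$ define morphisms to the projective spaces containing $\Zero(f)$ and
$\Zero(g)$. Their hyperplane classes $h_1,h_2$ satisfy
\[
H=h_1+D_1=h_2+D_2,\qquad D_1D_2=0.
\]
Set $\Lambda=H-D_1-D_2=h_1-D_2=h_2-D_1$. Written in terms of $H,D_1,D_2$, the
difference $H^{a+b+1}-\Lambda h_1^ah_2^b$ vanishes at $D_1=D_2=0$. Since
$D_1D_2=0$, it is the sum of its values at $D_2=0$ and at $D_1=0$, namely
\[
H^b(H^{a+1}-h_1^{a+1})+H^a(H^{b+1}-h_2^{b+1}).
\]
Using $D_1H=D_1h_2$ and $D_2H=D_2h_1$, we obtain
\begin{equation}\label{eq:three}
H^{a+b+1}=\Lambda h_1^ah_2^b
+D_1h_2^b\sum_{i=0}^aH^ih_1^{a-i}
+D_2h_1^a\sum_{i=0}^bH^ih_2^{b-i}.
\end{equation}
Let $\widetilde W$ be the strict transform of $W$. We multiply~\eqref{eq:three}
by $\rho$ and integrate each term over $\widetilde W$.

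On $\widetilde W$ we have $s_1^df(\hat x)+s_2^dg(\hat y)=0$. The section
$f(\hat x)/s_2^d$ is regular off $D_2$, the section $-g(\hat y)/s_1^d$ is regular
off $D_1$, and they agree off $D_1\cup D_2$. As $D_1\cap D_2=\varnothing$, they
glue to a section $u$ of $\mathcal O(d\Lambda)$ on $\widetilde W$ with
\begin{equation}\label{eq:u}
f(\hat x)=us_2^d,\qquad g(\hat y)=-us_1^d.
\end{equation}
By~\eqref{eq:u}, the divisor cut by $D_1$ on $\widetilde W$ maps to
$\Zero(g)\times R$. The second term of~\eqref{eq:three} therefore contributes the
integral of $h_2^b\rho$ over a cycle mapping to $\Zero(g)\times R$. This is a
multiple of $p^{|I|+1}$. The same argument applies to the third term, with
$\Zero(f)\times R$.

Again by~\eqref{eq:u}, the zero set of $u$ maps to
$\Zero(f)\times\Zero(g)\times R$. The class $d\Lambda\cap[\widetilde W]$ is
represented by a cycle on this zero set; this is also true if $u=0$. Hence
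\[
d\int_{\widetilde W}\Lambda h_1^ah_2^b\rho\equiv0\pmod{p^{|I|+2}}.
\]
Since $p^2\nmid d$, the first term also contributes a multiple of $p^{|I|+1}$.
This proves~\eqref{eq:goal}.
\end{proof}

\begin{theorem}\label{thm:sum}
Let $f_1,\dots,f_\ell$ be forms of degree $d$ that are jointly $p$-divisible in
dimensions $(1,\dots,1)$, where $p^2\nmid d$. Then every subvariety of
$\Zero(f_1+\dots+f_\ell)$ of dimension $2\ell-1$ has degree divisible by $p$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:merge} and induction on $j$, the forms
$f_1+\dots+f_j,f_{j+1},\dots,f_\ell$ are jointly $p$-divisible in dimensions
$(2j-1,1,\dots,1)$. Take $j=\ell$.
\end{proof}

The dimension $2\ell-1$ does not depend on the number of variables in each
summand. This is the source of the gain over $N/2$.

\subsection{Construction of the summands}\label{sec:blocks}

Fix an integer $n\ge2$ and a prime $p>2^n(n+1)!$, and put $\delta=2^nn!$. We work
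over $\overline{\FF}_q$ for a prime $q>p$. We construct two kinds of
hypersurfaces in $\PP^{n+1}$. Each is the image of a smooth projective $n$-fold
under a morphism whose fibres have fewer than $p$ points. The first kind is
Koll\'ar's~\cite{Trento}, and serves only to adjust the degree.

\begin{lemma}\label{lem:veronese}
There are $n+2$ integer forms of degree $p$ in $n+1$ variables which, modulo every
sufficiently large prime $q$, define a morphism $\varphi\colon\PP^n\to\PP^{n+1}$
with at most $n+1$ points in each fibre. Its image is $\Zero(g)$ for a form $g$
over $\FF_q$ of degree $p^n$.
\end{lemma}
\begin{proof}
First work over $\CC$. A general tuple of $n+2$ forms has no common zero. Forms of
degree $p\ge n+1$ take arbitrary values at representatives of $n+2$ distinct
points. For fixed points, the tuples whose $(n+2)\times(n+2)$ matrix of values has
rank at most one thus form a set of codimension $(n+1)^2$. The points vary in a
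family of dimension $n(n+2)<(n+1)^2$. So a general tuple has no fibre with $n+2$
points, and we may choose such a tuple with integer coefficients.

Both properties say that a scheme of finite type over $\ZZ$ has empty generic
fibre, so they persist modulo all large primes. The image is a hypersurface over
$\FF_q$ whose degree divides $p^n$. Let $g$ be the appropriate power of its
equation.
\end{proof}

The second kind has degree not divisible by $p^2$, as Theorem~\ref{thm:sum}
requires. It is a concrete variant of the projections of abelian varieties
in~\cite{Trento,DHS}.

Let $E_1,\dots,E_n$ be elliptic curves over $\FF_q$ with points
$P_i\in E_i(\FF_q)$ of order $p$, and let $A=\prod_iE_i$. For $1\le j\le p$ choose
a function $m_{i,j}\in\FF_q(E_i)$ with divisor $j(P_i)-(jP_i)-(j-1)(O)$. In
particular, $m_{i,p}$ has divisor $p(P_i)-p(O)$. Let $Y$ be the normalization of
$A$ in the extension
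\[
z^p=\prod_{i=1}^n m_{i,p}.
\]
Over $\overline{\FF}_q$, the map $Y\to A$ is a connected cyclic \'etale cover of
degree $p$. Its class in $H^1(A,\ZZ/p)$ is $\sum_i\kappa_i$, where
$\kappa_i\in H^1(E_i,\ZZ/p)$ is the Kummer class of $m_{i,p}$. Each $\kappa_i$ is
nonzero because $(P_i)-(O)$ is not principal.

Let $\xi_i$ be the Weierstrass $x$-coordinate on $E_i$, and let
$\sigma_1,\dots,\sigma_n$ be the elementary symmetric functions of
$\xi_1,\dots,\xi_n$. Define
\[
\omega_j=\Bigl(z^j\Big/\prod_{i=1}^n m_{i,j}\Bigr)^2,\qquad
\psi=(1:\sigma_1:\dots:\sigma_n:\omega_1+\dots+\omega_{n+1}).
\]

\begin{lemma}\label{lem:elliptic}
The map $\psi\colon Y\to\PP^{n+1}$ is a morphism with fewer than $p$ points in
each fibre, and $\psi^*\mathcal O(1)$ is the pullback of
$L=\boxtimes_i\,\mathcal O_{E_i}(2O)$. Its image is $\Zero(g')$ for a form $g'$
over $\FF_q$ of degree $p\delta$.
\end{lemma}
\begin{proof}
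The sections $1,\sigma_1,\dots,\sigma_n$ generate $L$. They define the composite
$A\to(\PP^1)^n\to\operatorname{Sym}^n\PP^1=\PP^n$, whose fibres have at most
$\delta$ points.

The divisor of $\omega_j$ is the sum over $i$ of the pullbacks of
$2(jP_i)-2(O)$. So $\omega_j$ is a section of the pullback of $L$, and $\psi$ is a
morphism. As a section, $\omega_j$ vanishes exactly over the points
$(v_1,\dots,v_n)\in A$ with $v_i=jP_i$ for some $i$. If
$\omega_1,\dots,\omega_{n+1}$ had a common zero, two values of $j$ would share the
same index $i$. This is impossible, because $P_i,2P_i,\dots,(n+1)P_i$ are
distinct.

Let $y\in Y$ lie over $v\in A$, and trivialize $L$ near $v$. The points over $v$
are the translates $\zeta y$ under $z\mapsto\zeta z$, where $\zeta^p=1$. The first
$n+1$ coordinates of $\psi$ agree at these points and are not all zero. The last
coordinate is $\sum_{j=1}^{n+1}\omega_j(y)\zeta^{2j}$, a nonconstant polynomial of
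degree at most $n+1$ in $\zeta^2$. As $p$ is odd, at most $n+1$ points over $v$
have the same image. Each fibre of $\psi$ thus has at most $(n+1)\delta<p$ points.

The image is a hypersurface over $\FF_q$ whose degree divides
$\int_Yc_1(L)^n=p\delta$. Let $g'$ be the appropriate power of its equation.
\end{proof}

Joint divisibility will come from using unrelated elliptic curves throughout.
Products of elliptic curves play a similar role in Gabber's examples for the
period-index problem~\cite{Gab}.

\begin{definition}
Elliptic curves over $\FF_q$ are \emph{independent} if their Frobenius traces are
nonzero and their fields $\QQ(\pi)$ are pairwise distinct.
\end{definition}

\begin{lemma}\label{lem:supply}
If $M\ge1$ and $q\ge(2pM)^2$, there are $M$ independent elliptic curves over
$\FF_q$, each with a rational point of order $p$. The curves and points can be
found in time $q^{O(1)}$.
\end{lemma}
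\begin{proof}
At least $4\sqrt q/p-2\ge6M$ integers $t$ satisfy $0<|t|<2\sqrt q$ and
$t\equiv q+1\pmod p$. By Theorem~\ref{thm:deuring}, each is the trace of a curve
with a rational point of order $p$. An imaginary quadratic field has at most two
ideals of norm $q$ and at most six units. It therefore has at most twelve integers
of norm $q$. These come in conjugate pairs and give at most six traces. So at
least $M$ distinct fields occur. To find the curves, list all Weierstrass
equations over $\FF_q$ and their rational points.
\end{proof}

\begin{lemma}\label{lem:odd}
Let $B=E_1\times\dots\times E_M$ be a product of independent curves. Let
$\gamma=\gamma_1\otimes\dots\otimes\gamma_M\in H^{2c}(B,\QQ_p)$, where the
$\gamma_i$ are homogeneous and at least one has degree $1$. Then $\int_V\gamma=0$
for every $c$-dimensional algebraic cycle $V$ on $B$ over $\overline{\FF}_q$.
\end{lemma}
\begin{proof}
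We may assume that $V$ is a subvariety. Let $S\neq\varnothing$ be the set of $i$
with $\deg\gamma_i=1$. Frobenius has distinct eigenvalues on each $H^1(E_i)$.
After extending coefficients, we may therefore assume that $\gamma_i$ is an
eigenvector for each $i\in S$, with eigenvalue $\pi_i$. Then $\gamma$ has
eigenvalue $\lambda=q^{c-|S|/2}\prod_{i\in S}\pi_i$.

The variety $V$ is defined over some $\FF_{q^s}$, and the $s$-th power of
Frobenius maps it onto itself with degree $q^{sc}$. Thus
$\lambda^s\int_V\gamma=q^{sc}\int_V\gamma$. If the integral is nonzero, then
\[
(\lambda/q^c)^2=\prod_{i\in S}\pi_i/\bar\pi_i
\]
is a root of unity. Now consider the $\QQ$-vector space
$\overline{\QQ}^{\times}\otimes\QQ$. Each $\pi_i/\bar\pi_i$ is nonzero in it, and
$\operatorname{Gal}(\overline{\QQ}/\QQ)$ acts on this vector through the quadratic
character of $\QQ(\pi_i)$. These characters are distinct, so the vectors are
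linearly independent. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:blocks}
Let $q$ be large enough for Lemma~\ref{lem:veronese}, and let $g$ be the form it
provides. Take $n\ell$ independent curves over $\FF_q$ with rational points of
order $p$, and split them into $\ell$ groups of $n$. Let $g'_j$ be the form that
Lemma~\ref{lem:elliptic} attaches to the $j$-th group. Let $\mu,\nu\ge0$ be
integers, not both zero. Then the forms
\[
f_j=g'_j(x^{(j)})^\mu\, g(x^{(j)})^\nu,\qquad j=1,\dots,\ell,
\]
in disjoint sets $x^{(j)}$ of $n+2$ variables, are jointly $p$-divisible in
dimensions $(1,\dots,1)$.
\end{proposition}
\begin{proof}
Let $W\subset\prod_{j\in I}\Zero(f_j)$ be a subvariety of dimension $|I|$. It lies
in a product $\prod_{j\in I}X_j$, where each $X_j$ is $\Zero(g)$ or $\Zero(g'_j)$.
Let $Y_j\to X_j$ be the corresponding morphism $\varphi$ or $\psi$.

Replace the factors $X_j$ by $Y_j$ one at a time. At each step, choose a component
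of the preimage that dominates the current subvariety. The resulting finite map
has separable degree less than $p$, by the bounds on the fibres. Its inseparable
degree is a power of $q$. We end with a subvariety $W'\subset\prod_{j\in I}Y_j$
that maps onto $W$ with degree prime to $p$. It suffices to show that $p^{|I|}$
divides $\int_{W'}\prod_{j\in I}h_j$.

For each $j$ we write $h_j=p\eta_j+\rho_j$ in $H^2(Y_j,\ZZ_p)$. If $Y_j=\PP^n$,
then $h_j$ is divisible by $p$ and we take $\rho_j=0$. Otherwise $Y_j$ covers a
product $A_j$ of $n$ elliptic curves $E_i$. Lift $\kappa_i$ to
$\alpha_i\in H^1(E_i,\ZZ_p)$. Since $\kappa_i\ne0$, Poincar\'e duality gives
$\beta_i\in H^1(E_i,\ZZ_p)$ such that $\alpha_i\beta_i$ is the class of a point.
The class $\sum_i\kappa_i$ vanishes on the cover it defines, so
$\sum_i\alpha_i=p\tau$ for some $\tau\in H^1(Y_j,\ZZ_p)$. By
Lemma~\ref{lem:elliptic},
\[
h_j=2\sum_i\alpha_i\beta_i
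=p\cdot2\tau\sum_i\beta_i-2\sum_{i\ne i'}\alpha_i\beta_{i'},
\]
and we take $\rho_j=-2\sum_{i\ne i'}\alpha_i\beta_{i'}$.

Expand the left side of
\[
\int_{W'}\prod_{j\in I}(h_j-\rho_j)=p^{|I|}\int_{W'}\prod_{j\in I}\eta_j
\ \in\ p^{|I|}\ZZ_p,
\]
and consider a term containing at least one nonzero $\rho_j$. Intersect $W'$ with
the hyperplane classes from the factors $\PP^n$, and push the resulting cycle
forward to the product $B$ of the $A_j$. The remaining factors of the term are
pulled back from $B$, exactly one from each $A_j$. Their product is therefore a
combination of K\"unneth monomials, each with a component of degree $1$. By
Lemma~\ref{lem:odd}, the term is zero. Only $\int_{W'}\prod_{j\in I}h_j$ remains.
\end{proof}

\subsection{The lower bound}

For $n,d\ge2$, let $e_n(d)$ be the product of all primes $p$ such that
\[
p\mid d,\qquad p^2\nmid d,\qquad 2^n(n+1)!<p\le d^{1/(n+1)}.
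\]

\begin{theorem}\label{thm:main}
Fix $n,d\ge2$ and put $e=e_n(d)$. Given $\ell\ge1$, one can compute in
deterministic time polynomial in $\ell$ an integer form $F$ of degree $d$ in
$N=(n+2)\ell$ variables with the following properties.
\begin{enumerate}
\item[(a)] $F$ has $O(N)$ monomials, its coefficients have $O(\log N)$ bits, and
$\Zero(F)$ is smooth.
\item[(b)] Every complex subvariety of $\Zero(F)$ of dimension at least $2\ell-1$
has degree divisible by $e$.
\item[(c)] $\bstr_k(F)\ge N-2\ell+1$ for all $1\le k<d$ with $e\nmid k$.
\item[(d)] $\babp(F)\ge(d-d/e)(N-2\ell+1)$.
\end{enumerate}
The implied constants depend on $n$ and $d$.
\end{theorem}
\begin{proof}
Let $p$ be a prime factor of $e$. The integers $\delta=2^nn!$ and $p^{n-1}$ are
coprime, and $d/p\ge p^n>\delta p^{n-1}$. Hence $d=\mu p\delta+\nu p^n$ for some
integers $\mu,\nu\ge0$. Choose a prime $q_p\ge(2pn\ell)^2$ that is large enough
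for Lemma~\ref{lem:veronese}. Lemma~\ref{lem:supply} and
Proposition~\ref{prop:blocks} give forms $f_{1,p},\dots,f_{\ell,p}$ of degree $d$
over $\FF_{q_p}$ that are jointly $p$-divisible in dimensions $(1,\dots,1)$.

By Bertrand's postulate we can take the primes $q_p$ distinct and of size
$O(\ell^2)$, together with one further such prime $q_0\nmid d$. Apply the Chinese
remainder theorem to each coefficient, using least nonnegative residues. This
gives integer forms $f_j$ in the variables $x^{(j)}$ with
\[
f_j\equiv f_{j,p}\pmod{q_p}\quad\text{for all }p\mid e,
\qquad
f_j\equiv\sum_i\bigl(x^{(j)}_i\bigr)^d\pmod{q_0}.
\]
Put $F=f_1+\dots+f_\ell$.

The size bounds in (a) follow from the construction. The hypersurface is smooth
because its reduction modulo $q_0$ is smooth. For each $p\mid e$,
Theorem~\ref{thm:sum} applies to $F\bmod q_p$. By Corollary~\ref{cor:reduce}, this
proves (b) in dimension $2\ell-1$. Larger dimensions follow by cutting with
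general hyperplanes. Proposition~\ref{prop:criterion} gives (c). Exactly $d-d/e$
integers in $\{1,\dots,d-1\}$ are not divisible by $e$, so (d) follows
from~\eqref{eq:layers}.

It remains to bound the running time. The integer forms of
Lemma~\ref{lem:veronese} do not depend on $\ell$ and are fixed in advance. The
primes, curves and torsion points are found by exhaustive search in polynomial
time. The functions $m_{i,j}$ are products and quotients of the lines that occur
in the chord-and-tangent computation of $jP_i$. Finally, the equation of the image
of $\varphi$ or $\psi$ is the homogeneous relation of least degree among its $n+2$
coordinates. All degrees involved are bounded in terms of $n$ and $d$, so this
relation is found by solving linear systems of bounded size over $\FF_{q_p}$.
\end{proof}

\begin{corollary}\label{cor:main}
For every $\varepsilon>0$ there are infinitely many $d$ with the following
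property. For all sufficiently large $N$, one can compute in time polynomial in
$N$ an integer form $F$ of degree $d$ in $N$ variables that satisfies
Theorem~\ref{thm:main}(a) and
\[
\min_{1\le k<d}\bstr_k(F)\ge(1-\varepsilon)N,\qquad
\babp(F)\ge(1-\varepsilon)(d-1)N.
\]
\end{corollary}
\begin{proof}
Choose $n\ge2$ with $2/(n+2)<\varepsilon$. Let $d$ be a product of $n+2$
consecutive primes, all sufficiently large, and let $P$ be the largest of them.
By Bertrand's postulate, $d\ge P^{n+2}/2^{(n+1)(n+2)/2}\ge P^{n+1}$. Thus
$e_n(d)=d$, and Theorem~\ref{thm:main}(c) covers every $k$.

Apply the theorem with $\ell=\lfloor N/(n+2)\rfloor$, and add the $d$-th powers of
the unused variables. This preserves (a). Setting variables to zero does not
increase $\bstr_k$, so $\bstr_k(F)\ge n\ell+1$. For large $N$ this is at least
$(1-\varepsilon)N$. The bound on $\babp(F)$ follows from~\eqref{eq:layers}.
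\end{proof}

\begin{remark}
The degree in Corollary~\ref{cor:main} grows quickly as $\varepsilon\to0$, and we
have not tried to minimize it. The argument does not bound the unrestricted
strength, in which the $G_i$ may have different degrees. Our $d$ is composite, so
the product of those degrees can be divisible by $d$.
\end{remark}

\section{Slice rank of Shioda polynomials}\label{sec:shioda}

The Shioda polynomial in $N=m+2$ variables is
\[
S_{m,d}=\sum_{i=0}^{m+1}x_{\sigma(i)}x_i^{d-1},
\]
where the permutation $\sigma$ fixes $m+1$ and acts on $\{0,\dots,m\}$ by
$i\mapsto i-1\bmod(m+1)$. For even $m$, it is shown in~\cite[\S3.4]{GGIL} that
$\sr(S_{m,d})\le m/2+2$. Equality is conjectured there and established for
$m=2,4$ when $d\ge5$. Some condition on $d$ is necessary, since the cubic surface
$\Zero(S_{2,3})$ contains a line.

\begin{theorem}
If $m\ge2$ is even and $d\ge2m+3$, then $\sr(S_{m,d})=m/2+2$.
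\end{theorem}
\begin{proof}
Otherwise $\sr(S_{m,d})\le N/2$, so $S_{m,d}$ vanishes on a vector subspace
$Q\subset\CC^N$ of dimension $N/2\ge2$. Regard the $x_i$ as linear forms on $Q$,
and let $T$ be the set of indices with $x_i=0$. Partition the other indices into
classes of proportional forms, and write $x_i=\lambda_iu_C$ for $i$ in the class
$C$. Then
\[
\sum_Cu_C^{d-1}L_C=0,\qquad\text{where}\quad
L_C=\sum_{i\in C}\lambda_i^{d-1}x_{\sigma(i)}.
\]
On a general two-dimensional subspace $U\subset Q$, the $u_C$ remain nonzero and
pairwise nonproportional. There are at most $N$ classes, and $2N\le d+1$. By the
dual form of Hermite interpolation, the sum of the spaces $u_C^{d-1}U^*$ is
direct. So every $L_C$ vanishes on a general $U$, and hence on $Q$.

Let $c_1$ be the number of classes with one element and $c_2$ the number of other
classes. If $\{i\}$ is a class, then $L_{\{i\}}=0$ gives $\sigma(i)\in T$. Thus
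$c_1\le|T|$. Since the $u_C$ span $Q^*$,
\[
N\ge|T|+c_1+2c_2\ge2(c_1+c_2)\ge2\dim Q=N.
\]
Equality holds throughout. So every class has at most two elements, and $\sigma$
maps the indices that form singleton classes bijectively onto $T$.

The fixed point $m+1$ of $\sigma$ therefore neither lies in $T$ nor forms a
singleton class. Its class is $C=\{i,m+1\}$ for some $i\le m$. Now $L_C=0$ shows
that $x_{\sigma(i)}$ is a nonzero multiple of $x_{m+1}$, so $\sigma(i)\in C$. But
$\sigma(i)$ equals neither $i$ nor $m+1$, a contradiction.
\end{proof}

This argument does not settle the conjecture for $m\ge6$ and $5\le d<2m+3$.

\end{document}
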